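\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\bC{\mathbb{C}}
\def\bD{\mathbb{D}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

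\title[Grauert--Riemenschneider Vanishing in Corank One]
{Grauert--Riemenschneider Vanishing for Foliations of Corank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Grauert--Riemenschneider vanishing for canonical foliations of corank one over smooth projective varieties of arbitrary dimension. This answers the corresponding case of a question of Hacon and Langer. The vanishing also holds over projective klt varieties when the foliation is non-dicritical. It follows that the cohomological dimensions $h^i(K_{\cF})$ are birational invariants of canonical corank one foliations on smooth projective varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:(X,\cF)\to(Y,\cG)$ be a proper birational morphism of normal foliated varieties over $\bC$, and suppose that both foliations have canonical singularities. In dimension two, Hacon and Langer proved the following analogue of the Grauert--Riemenschneider theorem (cf.~\cite[Theorem~0.5]{HL21}):
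\begin{equation}\label{eq:GR}
R^if_*\cO_X(K_{\cF})=0\qquad\text{for all } i>0.
\end{equation}
They asked whether \eqref{eq:GR} holds in higher dimension (cf.~\cite[Question~0.6]{HL21}). For foliations of arbitrary corank, some condition on the singularities of $Y$ is needed (see Example~\ref{ex:product}).

This paper treats foliations of corank one. For these, the usual way to apply a vanishing theorem is to compare $K_{\cF}$ with $K_X+D$, where $D$ is a union of separatrices, possibly formal ones (cf.~\cite{CS21}). On threefolds this comparison rests on the reduction of singularities of Cano--Cerveau and Cano (cf.~\cite{CC92,Can04}), which the literature provides only up to dimension three (cf.~\cite[Section~2]{CS26}).

We use neither separatrices nor a reduction of $\cG$. To each prime divisor $E$ over $Y$ we attach the \emph{logarithmic order} $\phi(E)$ of a local $1$-form defining $\cG$ (Definition~\ref{def:phi}). We then show that $\phi$ can be approximated by the orders of vanishing of a single effective $\bQ$-divisor on $Y$. This gives the following results.

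\begin{theorem}[= Proposition~\ref{prop:nondic} + Theorem~\ref{thm:klt}]\label{Thm:main1}
Let $\cG$ be a corank one foliation with canonical singularities on a smooth projective variety $Y$. Let $f:X\to Y$ be a proper birational morphism from a normal variety, and assume that the induced foliation $\cF$ on $X$ has canonical singularities. Then
\[
f_*\cO_X(K_{\cF})=\cO_Y(K_{\cG})\qquad\text{and}\qquad R^if_*\cO_X(K_{\cF})=0\quad\text{for all } i>0.
\]
\end{theorem}

There is no restriction on the dimension, and $\cG$ need not be algebraically integrable. The next theorem allows singular $Y$ and non-canonical $\cG$.

\begin{theorem}[= Theorem~\ref{thm:klt}]\label{Thm:main2}
Let $Y$ be a projective klt variety. Let $\cG$ be a non-dicritical corank one foliation on $Y$ (cf.~Definition~\ref{def:phi}) with $K_{\cG}$ $\bQ$-Cartier. Let $f:X\to Y$ be a proper birational morphism from a normal variety, and assume that the induced foliation $\cF$ has canonical singularities.
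\begin{itemize}
\item[(1)] There is an effective $\bQ$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $K_{\cF}\sim_{\bQ,Y}K_X+\Delta$.
\item[(2)] For every $f$-nef Cartier divisor $L$ and every $i>0$, we have $R^if_*\cO_X(K_{\cF}+L)=0$.
\end{itemize}
\end{theorem}

Our method also compares two canonical models without requiring a third one that dominates both.

\begin{theorem}[= Theorem~\ref{thm:birinv}]\label{Thm:main3}
Let $\cG_1$ and $\cG_2$ be birationally equivalent corank one foliations with canonical singularities on smooth projective varieties $Y_1$ and $Y_2$. Then
\[
h^i(Y_1,K_{\cG_1})=h^i(Y_2,K_{\cG_2})\qquad\text{for all } i\geq0.
\]
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] These results do not settle \cite[Question~0.6]{HL21} in full. We prove no vanishing theorem in corank at least two, and we always assume that $Y$ is projective. For singular $Y$, non-dicriticality is a hypothesis; we deduce it from canonicity only when $Y$ is smooth.
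\item[(2)] Cascini and Spicer obtained the non-dicriticality of canonical corank one singularities on threefolds through the minimal model program (cf.~\cite{CS21}). Our proof in the smooth case deforms holomorphic discs along the foliation.
\item[(3)] Theorem~\ref{Thm:main2}(1) is similar in form to a result of Spicer and Tasin \cite{ST26}. They compare the canonical divisor of a rank one foliation on a toroidal variety with that of a log canonical pair.
\end{itemize}
\end{remark}

All three theorems depend on the following approximation statement, in which $A_V$ denotes the log discrepancy on $V$.

\begin{proposition}[= Proposition~\ref{prop:approx}]
Let $(Y,\cG)$ be as in Theorem~\ref{Thm:main2}, let $V\to Y$ be a log resolution, and let $\eta>0$. There is an effective $\bQ$-Cartier $\bQ$-divisor $\Xi$ on $Y$ such that $\ord_E\Xi\geq\phi(E)$ for every exceptional divisor $E\subset V$, and $\ord_E\Xi\leq\phi(E)+\eta A_V(E)$ for every prime divisor $E$ over $Y$.
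\end{proposition}

The foliation enters its proof through residues along invariant divisors (Lemma~\ref{lem:residue}). The rest is a general bound for base loci (Theorem~\ref{thm:base}).

\section{Preliminaries}

All varieties are complex, and those carrying foliations have dimension $n\geq2$. A \emph{log resolution} of a normal variety $Y$ is a projective birational morphism $W\to Y$ such that $W$ is smooth and the exceptional locus is a simple normal crossing divisor. For a prime divisor $E$ over $Y$, we write $c_Y(E)$ for its centre on $Y$ and $A_Y(E)$ for its log discrepancy. For singularities of pairs we follow \cite{KM98}.

\subsection{Foliations of corank one}

A \emph{corank one foliation} $\cG$ on a normal variety $Y$ is given by a nonzero rational $1$-form $\omega$ with $\omega\wedge d\omega=0$, up to multiplication by a rational function. The same form defines a foliation $\cG_W$ on every normal birational model $W$ of $Y$. We choose canonical divisors compatibly and put
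\[
N_{\cG_W}:=-\operatorname{div}_W(\omega),\qquad K_{\cG_W}:=K_W+N_{\cG_W}.
\]
A \emph{local generator} is a multiple of $\omega$ without divisorial zeros or poles on some open set. If $Y$ is smooth, the zeros of the local generators form the singular locus $\Sing(\cG)$, which has codimension at least two.

A prime divisor $E\subset W$ is \emph{invariant} if a local generator at its general point restricts to the zero form on $E$. We set $\iota(E)=0$ in this case, and $\iota(E)=1$ otherwise.

Suppose that $K_{\cG}$ is $\bQ$-Cartier. For a birational morphism $\pi:W\to Y$ and a prime divisor $E\subset W$, let $a(E,\cG)$ be the coefficient of $E$ in $K_{\cG_W}-\pi^*K_{\cG}$. The foliation has \emph{canonical singularities} if $K_{\cG}$ is $\bQ$-Cartier and $a(E,\cG)\geq0$ for all $E$.

\subsection{The logarithmic order}

In this subsection and the next, $Y$ is klt and $K_{\cG}$ is $\bQ$-Cartier. Hence $N_{\cG}$ is $\bQ$-Cartier.

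\begin{definition}\label{def:phi}
For $\pi:W\to Y$ and $E\subset W$ as above, let $\ell(E)$ be the coefficient of $E$ in $\pi^*N_{\cG}-N_{\cG_W}$. The \emph{logarithmic order} of $\cG$ along $E$ is
\[
\phi(E):=\ell(E)+1-\iota(E).
\]
We call $\cG$ \emph{non-dicritical} if $\phi(E)=0$ for every non-invariant prime divisor $E$ over $Y$.
\end{definition}

If $N_{\cG}$ is Cartier, then $\ell(E)$ is the vanishing order along $E$ of the pull-back of a local generator.

We will use Kebekus's pull-back theorem \cite{Keb13}, which builds on \cite{GKKP11}. It states that every morphism $h:Z\to Y$ of klt varieties induces a pull-back of reflexive differential forms. These maps are compatible with composition, and they agree with the usual pull-back on $Z_{\rm reg}\cap h^{-1}(Y_{\rm reg})$. When $Y$ is smooth, the usual pull-back is all that we need.

\begin{lemma}\label{lem:centre}
\begin{itemize}
\item[(1)] We have $\phi(E)\geq0$ for all $E$, and $\phi(E)>0$ if $E$ is invariant.
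\item[(2)] If $\phi(E_1)>0$ and $c_Y(E_2)\subset c_Y(E_1)$, then $\phi(E_2)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Both statements are local on $Y$. Let $Y'\to Y$ be a local index one cover for $N_{\cG}$. It is Galois and \'etale in codimension one, and $Y'$ is klt. Let $E'$ be a divisor over $Y'$ lying above $E$, with ramification index $r$. Substitute $x=(x')^r$ in a local generator at the general point of $E=(x=0)$. This gives $\iota(E')=\iota(E)$ and
\[
\ell(E')=r\ell(E)+(r-1)(1-\iota(E)).
\]
Hence $\phi(E')=r\phi(E)$. In (2), the Galois action lets us choose divisors above $E_1$ and $E_2$ with nested centres. So we may assume that $\omega$ is a generator on all of $Y$.

Let $\pi:W\to Y$ be a resolution on which the divisors in question appear and are smooth. The form $\pi^*\omega$ is regular, so $\ell(E)\geq0$. This proves (1). It also shows that $\phi(E)>0$ if and only if $\pi^*\omega$ restricts to the zero form on $E$.

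For (2), the projection $E_1\times_YE_2\to E_2$ is surjective. Let $T$ be a resolution of a component of the fibre product that dominates $E_2$. The pull-back of $\omega$ to $T$ vanishes, because $T\to Y$ factors through $E_1$. Since $T\to E_2$ is dominant, the pull-back of $\omega$ to $E_2$ vanishes as well.
\end{proof}

\begin{remark}
For smooth $Y$, Definition~\ref{def:phi} is the usual requirement that all divisors centred in $\Sing(\cG)$ be invariant. Indeed, such divisors have $\phi>0$. At a regular point we can take $\omega=dz$. If $\phi(E)>0$ there, then $z$ is locally constant on the centre of $E$, and $E$ is automatically invariant.
\end{remark}

\subsection{Residues along invariant divisors}

For a log resolution $\pi:W\to Y$, let $D_W$ be the sum of the invariant $\pi$-exceptional prime divisors. Put $\phi_W:=\sum\phi(E)E$, where $E$ runs over all $\pi$-exceptional prime divisors. By definition,
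\begin{equation}\label{eq:phiW}
\pi^*N_{\cG}-\phi_W=N_{\cG_W}-D_W.
\end{equation}

\begin{lemma}\label{lem:residue}
\begin{itemize}
\item[(1)] For every component $\Gamma$ of $D_W$, the divisor $(\pi^*N_{\cG}-\phi_W)|_\Gamma$ is linearly equivalent to an effective divisor.
\item[(2)] If $\rho:W'\to W$ is a morphism between log resolutions of $Y$, then $\phi_{W'}\geq\rho^*\phi_W$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose local coordinates with $D_W=(x_1\cdots x_l=0)$ and $\Gamma=(x_1=0)$. Let $\sum g_j\,dx_j$ be a local generator. Invariance means that $x_i$ divides $g_j$ whenever $i\leq l$ and $j\neq i$. Therefore
\[
\alpha:=\frac{1}{x_1\cdots x_l}\sum_j g_j\,dx_j
\]
is a logarithmic form. These forms define a section of $\Omega^1_W(\log D_W)\otimes\cO_W(N_{\cG_W}-D_W)$.

The residue of $\alpha$ along $\Gamma$ is nonzero, since otherwise $x_1$ would divide every $g_j$. It is a section of $\cO_\Gamma(N_{\cG_W}-D_W)$, so (1) follows from \eqref{eq:phiW}.

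The form $\rho^*\alpha$ is logarithmic, and its poles lie in $\rho^{-1}(D_W)$. Along any polar component it has nonzero residue, so that component is invariant. Thus $\rho^*\alpha$ has at most simple poles, all contained in $D_{W'}$. This says that
\[
\rho^*(D_W-N_{\cG_W})\leq D_{W'}-N_{\cG_{W'}},
\]
which is (2).
\end{proof}

On a surface, (1) is the familiar non-negativity of the index of a smooth invariant curve (cf.~\cite[Chapter~2]{Bru15}).

\subsection{Volumes and vanishing}

Let $D$ be a big $\bQ$-divisor on a smooth projective variety $V$ of dimension $n$. A \emph{model} of $V$ is a birational morphism $\rho:W\to V$ with $W$ smooth and projective. If $|mD|\neq\emptyset$ and $W$ resolves its base ideal, we write
\begin{equation}\label{eq:MB}
\rho^*D=M+B,
\end{equation}
where $mB$ is the fixed part of $\rho^*|mD|$ and $|mM|$ is base-point-free. The numbers $M^n$ and $M^{n-1}\cdot B$ depend on $m$ but not on $W$. We write $\ord_E|mD|$ for the order of the base ideal along $E$.

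\begin{lemma}\label{lem:fujita}
For every $\varepsilon>0$ and every positive integer $m_0$, there is a multiple $m$ of $m_0$ such that
\[
M^n\geq\tfrac12\vol(D)\qquad\text{and}\qquad M^{n-1}\cdot B\leq\varepsilon.
\]
\end{lemma}

\begin{proof}
By Fujita's theorem, $M^n$ comes arbitrarily close to $\vol(D)$ (cf.~\cite[Section~11.4]{Laz04}). The orthogonality estimate \cite[Theorem~4.1]{BDPP13} gives
\[
(M^{n-1}\cdot B)^2\leq C\,(\vol(D)-M^n),
\]
where $C$ depends only on $V$ and $D$. The version of this estimate for ample $M$ is enough, because a nef and big divisor becomes ample after subtracting an arbitrarily small effective divisor.
\end{proof}

\begin{lemma}\label{lem:derivative}
On a smooth projective variety of dimension $n$, the volume is $C^1$ on the big cone. For a big class $L$ and a smooth prime divisor $\Gamma$,
\[
\frac{d}{dt}\Big|_{t=0}\vol(L+t\Gamma)\leq n\vol(L|_\Gamma).
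\]
\end{lemma}

\begin{proof}
By \cite[Theorem~A and Corollary~C]{BFJ09}, the volume is $C^1$, and for rational $L$ the derivative is $n$ times the restricted volume of $L$ along $\Gamma$. The restricted volume is at most $\vol(L|_\Gamma)$. Real classes follow by continuity.
\end{proof}

\begin{theorem}[Kawamata--Viehweg, Nadel]\label{thm:KV}
Let $f:X\to Y$ be a proper birational morphism and let $(X,\Delta)$ be a pair with $\Delta\geq0$. Let $L$ be a $\bQ$-Cartier Weil divisor such that $L-(K_X+\Delta)$ is $f$-nef.
\begin{itemize}
\item[(1)] If $(X,\Delta)$ is klt, then $R^if_*\cO_X(L)=0$ for $i>0$.
\item[(2)] If $X$ is smooth and $f$ is projective, then $R^if_*(\cO_X(L)\otimes\cJ(X,\Delta))=0$ for $i>0$, where $\cJ(X,\Delta)$ is the multiplier ideal.
\end{itemize}
(See \cite[Theorem~1-2-5 and Remark~1-2-6]{KMM87} and \cite[Section~9.4]{Laz04}.)
\end{theorem}

\section{Base loci and pseudo-effective restrictions}

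On a surface, the negative part of the Zariski decomposition of $D$ is the smallest effective divisor $\theta$ such that $D-\theta$ has non-negative degree on every curve. The following theorem extends this comparison to higher dimension. Its hypothesis involves all models at once, and its conclusion is uniform in the valuation.

\begin{theorem}\label{thm:base}
Let $D$ be a big $\bQ$-divisor on a smooth projective variety $V$. Let $\Sigma\subsetneq V$ be a closed subset containing the stable base locus of $D$. Let $\theta$ assign a rational number $\theta(E)\geq0$ to each prime divisor $E$ over $V$, in such a way that $\theta_W:=\sum_{E\subset W}\theta(E)E$ is a finite sum on every model $W$. Assume that every model is dominated by a model $\rho:W\to V$ with the following property:
\begin{itemize}
\item[$(*)$] every prime divisor $\Gamma\subset\rho^{-1}(\Sigma)$ is smooth, and $(\rho^*D-\theta_W)|_\Gamma$ is pseudo-effective.
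\end{itemize}
Then for every $\eta>0$ there are arbitrarily large $m$ such that
\[
\frac1m\ord_E|mD|\leq\theta(E)+\eta A_V(E)\qquad\text{for all prime divisors $E$ over $V$.}
\]
\end{theorem}

\begin{remark}
On a single variety, pseudo-effectivity of all restrictions to prime divisors does not imply movability (cf.~\cite{Bou04}). Lehmann \cite{Leh11} characterized movable divisors by intersection with curves on birational models. Nef b-divisors were studied through their traces in \cite{BdFF12}. The proof below is modelled on the Alexandrov--Bakelman--Pucci maximum principle, with restricted volumes in the role of the Monge--Amp\`ere measure.
\end{remark}

\subsection{Two volume estimates}

Let $W$ be a smooth projective variety of dimension $n$, and let $M$ be a big semiample $\bQ$-divisor on $W$.

\begin{lemma}\label{lem:upper}
Let $R$ be an effective $\bQ$-divisor with smooth components. Assume that $(M+R)|_\Gamma$ is pseudo-effective for every component $\Gamma$ of $R$. Then
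\[
M^n-\vol(M-R)\leq n\,2^{n-1}M^{n-1}\cdot R.
\]
\end{lemma}

\begin{proof}
Write $R=\sum r_\Gamma\Gamma$. For $0\leq t\leq1$ we have $(1+t)M-(M-tR)=t(M+R)$. Hence
\[
\vol\bigl((M-tR)|_\Gamma\bigr)\leq\vol\bigl((1+t)M|_\Gamma\bigr)\leq2^{n-1}M^{n-1}\cdot\Gamma.
\]
The function $v(t)=\vol(M-tR)$ is continuous and non-increasing. Where it is positive, Lemma~\ref{lem:derivative} gives
\[
-v'(t)\leq n\sum_\Gamma r_\Gamma\vol\bigl((M-tR)|_\Gamma\bigr)\leq n\,2^{n-1}M^{n-1}\cdot R.
\]
Integrating over the part of $[0,1]$ where $v>0$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $E\subset W$ be a prime divisor. Let $\tau>0$ satisfy $\ord_EM'\leq\tau$ for every effective $M'\sim_{\bQ}M$. Then for every rational $r\in[0,\tau]$,
\[
M^n-\vol(M-rE)\geq(r/\tau)^nM^n.
\]
\end{lemma}

\begin{proof}
We may assume that $M-rE$ is big. Take an admissible flag whose divisor is $E$, and let $K\subset\bR^n$ be the Okounkov body of $M$. Its Euclidean volume is $M^n/n!$ (cf.~\cite[Theorem~A]{LM09}).

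The body $K$ lies in $\{0\leq x_1\leq\tau\}$. It contains a point $o$ with $x_1=0$, because $M$ is semiample. The homothety with centre $o$ and ratio $r/\tau$ maps $K$ into $K\cap\{x_1\leq r\}$. On the other hand, a translate of the Okounkov body of $M-rE$ lies in $K\cap\{x_1\geq r\}$. Comparing volumes gives the inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:base}}

Let $H$ be very ample on $V$ and put $C=D\cdot H^{n-1}$. Every effective $D'\sim_{\bQ}D$ has multiplicity at most $C$ at each point. So $(V,\frac1CD')$ is log canonical (cf.~\cite[Proposition~9.5.13]{Laz04}), that is,
\begin{equation}\label{eq:skoda}
\ord_ED'\leq C\,A_V(E)\qquad\text{for all } E.
\end{equation}

Fix $\varepsilon>0$. Choose $m$ as in Lemma~\ref{lem:fujita}, as large as we wish, and divisible enough that the base locus of $|mD|$ lies in $\Sigma$. Let $E$ be any prime divisor over $V$. Choose a model $W$ satisfying $(*)$ which contains $E$ and resolves the base ideal of $|mD|$. With the notation of \eqref{eq:MB}, write
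\[
B-\theta_W=R-R',
\]
where $R$ and $R'$ are effective and have no common component. Since $\theta_W\geq0$, we have $R\leq B$.

Every component $\Gamma$ of $R$ lies in $\rho^{-1}(\Sigma)$ and is not a component of $R'$. Hence
\[
(M+R)|_\Gamma=(\rho^*D-\theta_W)|_\Gamma+R'|_\Gamma
\]
is pseudo-effective. Lemma~\ref{lem:upper} now gives
\begin{equation}\label{eq:drop}
M^n-\vol(M-R)\leq n\,2^{n-1}M^{n-1}\cdot B\leq n\,2^{n-1}\varepsilon.
\end{equation}

Let $r$ be the coefficient of $E$ in $R$, and put $\tau=C\,A_V(E)$. If $M'\sim_{\bQ}M$ is effective, then $M'+B=\rho^*D'$ for some effective $D'\sim_{\bQ}D$. By \eqref{eq:skoda}, we get $\ord_EM'+r\leq\tau$. Therefore Lemma~\ref{lem:lower} and \eqref{eq:drop} yield
\[
\frac{\vol(D)}{2}\left(\frac{r}{C\,A_V(E)}\right)^n\leq M^n-\vol(M-rE)\leq M^n-\vol(M-R)\leq n\,2^{n-1}\varepsilon.
\]
Thus $r\leq\eta A_V(E)$ once $\varepsilon$ is small in terms of $\eta$, $C$, $n$ and $\vol(D)$. This choice does not depend on $E$. Since $\frac1m\ord_E|mD|=\ord_EB\leq\theta(E)+r$, the theorem follows. \qed

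\section{Non-dicriticality of canonical singularities}

\begin{proposition}\label{prop:nondic}
A corank one foliation $\cG$ with canonical singularities on a smooth variety $Y$ is non-dicritical.
\end{proposition}

We argue by contradiction, estimating the dimension of a space of holomorphic discs tangent to $\cG$ in two ways. The method is a local form of Miyaoka's deformation of curves along a foliation \cite{Miy87}. Using discrepancies to bound such a dimension is analogous to Musta\c{t}\u{a}'s work on jet schemes \cite{Mus01}.

\subsection{A family of tangent discs}

Suppose that $E$ is a non-invariant prime divisor on a resolution $\pi:W\to Y$ with $e:=\phi(E)=\ell(E)>0$. Let $q\in E$ be a general point. Choose analytic coordinates $x_1,\dots,x_n$ near $\pi(q)$, and a local generator $\omega=\sum g_j\,dx_j$.

At $q$, the foliation $\cG_W$ is regular and transverse to $E$. So there are coordinates $(t,s)=(t,s_1,\dots,s_{n-1})$ centred at $q$ such that
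\[
E=(t=0),\qquad \pi^*\omega=t^eu\,ds_1,
\]
where $u$ is a unit. After rescaling $t$, we may assume that the chart contains $\{|t|\leq1,\ s=0\}$ and that $\pi$ is an open embedding on its part $t\neq0$.

Let $\bD$ be the open unit disc. For small $s$, put $\gamma_s(t)=\pi(t,s)$ for $t\in\overline{\bD}$. These discs satisfy $\gamma_s^*\omega=0$, and their union contains a nonempty open subset of $Y$.

On a neighbourhood $U$ of $\gamma_0(\partial\bD)$, the functions $s_1$ and $t^eu$ descend to holomorphic functions $z$ and $h$. Here $h$ has no zeros, and
\begin{equation}\label{eq:hdz}
\omega=h\,dz\quad\text{on } U,\qquad \oint_{\partial\bD}\frac{t^{e-1}\,dt}{h\circ\gamma_0}\neq0.
\end{equation}
After renumbering the $x_j$ and shrinking the disc, we may assume that $g_n\circ\gamma_0$ has no zero on $\partial\bD$. Let $k$ be the number of its zeros in $\bD$, counted with multiplicity. Write $x'=(x_1,\dots,x_{n-1})$.

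Let $\cH$ be the Banach space of continuous functions on $\overline{\bD}$ that are holomorphic in $\bD$. Let $\cH^1$ be the Banach space of those whose derivative lies in $\cH$. Let $\cP$ be the space of polynomial maps $\bC\to\bC^{n-1}$ of degree less than $k$, and put $d=n-1+\dim\cP$. A triple $(s,p,y)\in\bC^{n-1}\times\cP\times\cH^1$ near $o=(0,0,x_n\circ\gamma_0)$ defines a disc
\[
\gamma=(x'\circ\gamma_s+p,\ y).
\]
Let $\cM$ be the germ at $o$ of the set of triples with $\gamma^*\omega=0$.

\begin{lemma}\label{lem:dimlower}
The germ $\cM$ is a finite-dimensional analytic set. Each of its irreducible components has dimension at least $d+2-k$.
\end{lemma}

\begin{proof}
The map $\Phi(s,p,y)=\gamma^*\omega/dt\in\cH$ is holomorphic. Its derivative in $y$ at $o$ has the form
\[
\dot y\longmapsto(g_n\circ\gamma_0)\frac{d\dot y}{dt}+b\,\dot y,\qquad b\in\cH.
\]
Differentiation $\cH^1\to\cH$ has index $1$. Multiplication by $g_n\circ\gamma_0$ on $\cH$ has index $-k$, and the term $b\,\dot y$ is a compact operator. So $d\Phi_o$ is Fredholm of index $d+1-k$.

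One equation is redundant. By \eqref{eq:hdz}, every disc $\gamma$ near $\gamma_0$ satisfies
\[
\oint_{\partial\bD}\frac{\gamma^*\omega}{h\circ\gamma}=\oint_{\partial\bD}d(z\circ\gamma)=0,\qquad
\oint_{\partial\bD}\frac{t^{e-1}\,dt}{h\circ\gamma}\neq0.
\]
Hence $\Phi\in\bC\,t^{e-1}$ implies $\Phi=0$. Thus $\cM$ is the zero set of the induced map to $\cH/\bC\,t^{e-1}$, whose derivative at $o$ has index $d+2-k$.

Let $c$ be the dimension of the cokernel of this derivative. By the implicit function theorem, $\cM$ is cut out by $c$ holomorphic functions on a complex submanifold of dimension $c+d+2-k$. The lemma follows.
\end{proof}

Choose an irreducible component of $\cM$ containing the germ $\{(s,0,x_n\circ\gamma_s)\}$. Let $M$ be the smooth locus of a small irreducible representative, and let
\[
\ev:M\times\bD\to Y
\]
be the evaluation map. It has generic rank $n$, by Sard's theorem applied to a resolution of the component, since the discs $\gamma_s$ cover an open set.

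For $\gamma\in M$, the function $z\circ\gamma$ is constant near $\partial\bD$. Its value defines a holomorphic function $\zeta$ on $M$, which is non-constant because $\ev$ has generic rank $n$. We remove the zeros of $d\zeta$ from $M$. The identity $\ev^*\omega\wedge d\zeta=0$ holds for $|t|$ near $1$, hence everywhere. So
\begin{equation}\label{eq:htilde}
\ev^*\omega=\tilde h\,d\zeta
\end{equation}
for a holomorphic function $\tilde h\not\equiv0$ on $M\times\bD$.

\begin{lemma}\label{lem:divisible}
The form $\ev^*(dx_1\wedge\dots\wedge dx_{n-1})\wedge d\zeta$ is divisible by $g_n\circ\ev$ on $M\times\bD$.
\end{lemma}

\begin{proof}
Put $\Omega=dx_1\wedge\dots\wedge dx_n$, so that $dx_1\wedge\dots\wedge dx_{n-1}\wedge\omega=g_n\Omega$. By \eqref{eq:htilde}, the form in the statement equals $(g_n\circ\ev)\ev^*\Omega/\tilde h$. It suffices to show that $\ev^*\Omega/\tilde h$ is holomorphic at a general point of each irreducible component $T$ of $(\tilde h=0)$.

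If the Zariski closure of $\ev(T)$ has codimension at least two, blow it up in a Zariski open set where it is smooth. The map $\ev$ lifts at the general point of $T$. Repeat this step as long as possible. Each step strictly lowers the vanishing order along $T$ of the pull-back of a local volume form. This order is finite and non-negative, so the process stops.

We obtain a birational morphism $\sigma:Y'\to Y$ from a smooth variety, and a lift $\ev'$ of $\ev$ near the general point of $T$. The Zariski closure of the image of $T$ now has codimension at most one. In particular, a general point of $T$ maps to a regular point of $\cG_{Y'}$. There we can write
\[
\sigma^*\omega=u_1\,dz',\qquad \sigma^*\Omega=u_2\,\beta\wedge dz',
\]
where $\beta$ is holomorphic and $\beta\wedge dz'$ is a volume form. The divisor of $u_2/u_1$ is $K_{\cG_{Y'}}-\sigma^*K_{\cG}$. It is effective because $\cG$ is canonical, so $u_2/u_1$ is holomorphic. Since $\sigma^*\Omega=(u_2/u_1)\beta\wedge\sigma^*\omega$, we conclude that
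\[
\ev^*\Omega/\tilde h=(\ev')^*\bigl((u_2/u_1)\beta\bigr)\wedge d\zeta
\]
is holomorphic.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nondic}}

Fix $\gamma\in M$ and let $K=\ker d\zeta\subset T_\gamma M$. A vector $\xi=(\dot s,\dot p,\dot y)\in K$ induces a variation $\dot x'(\xi)\in\cO(\bD)^{n-1}$ of $x'\circ\gamma$. This variation is a linear function of $(\dot s,\dot p)$, and it equals $\dot p$ when $\dot s=0$.

The map $\xi\mapsto(\dot s,\dot p)$ is injective on $K$. Indeed, if $\dot s=0$ and $\dot p=0$, then \eqref{eq:htilde} gives $(g_n\circ\gamma)\dot y=0$, so $\dot y=0$.

Let $t_j$ be the zeros of $g_n\circ\gamma$ in $\bD$, with multiplicities $k_j$. By Rouch\'e's theorem, $\sum k_j=k$. By Lemma~\ref{lem:divisible}, for any $\xi_1,\dots,\xi_{n-1}\in K$ the determinant
\[
\det\bigl(\dot x'(\xi_1),\dots,\dot x'(\xi_{n-1})\bigr)
\]
vanishes at $t_j$ to order at least $k_j$. So the submodule of $\cO_{\bD,t_j}^{\,n-1}$ generated by $\dot x'(K)$ has colength at least $k_j$, possibly infinite. Choose a quotient $Q_j$ of $\cO_{\bD,t_j}^{\,n-1}$ of length exactly $k_j$ in which this submodule maps to zero. Put $Q=\bigoplus_jQ_j$.

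The module $Q$ has dimension $k$ and is killed by $\prod(t-t_j)^{k_j}$. Hence $\cP$ maps onto $Q$. Therefore the linear map $(\dot s,\dot p)\mapsto[\dot x']\in Q$ is surjective, and $K$ injects into its kernel. It follows that
\[
\dim M=\dim K+1\leq d+1-k.
\]
This contradicts Lemma~\ref{lem:dimlower}. \qed

\section{Approximation of the logarithmic order}

\begin{proposition}\label{prop:approx}
Let $\cG$ be a non-dicritical corank one foliation on a projective klt variety $Y$, with $K_{\cG}$ $\bQ$-Cartier. Let $V\to Y$ be a log resolution and let $\eta>0$. Then there is an effective $\bQ$-Cartier $\bQ$-divisor $\Xi$ on $Y$ such that
\begin{itemize}
\item[(1)] $\ord_E\Xi\geq\phi(E)$ for every prime divisor $E\subset V$ that is exceptional over $Y$;
\item[(2)] $\ord_E\Xi\leq\phi(E)+\eta A_V(E)$ for every prime divisor $E$ over $Y$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $S\subset Y$ be the image of $D_V$. It has codimension at least two. If $S$ is empty, take $\Xi=0$. Otherwise, Lemma~\ref{lem:centre} shows that every divisor centred in $S$ has $\phi>0$. Since $\cG$ is non-dicritical,
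\begin{equation}\label{eq:inv}
\text{every prime divisor centred in $S$ is invariant.}
\end{equation}

Let $\cI$ be the ideal sheaf of $S$. Choose an integer $c>0$ such that $c\ord_E\cI\geq\phi(E)$ for all components $E$ of $D_V$. For any prime divisor $E$ over $Y$, put
\[
\psi(E):=\min\{\phi(E),\ c\ord_E\cI\}\geq0.
\]
This number vanishes unless $E$ is centred in $S$. So $\psi_W:=\sum_{E\subset W}\psi(E)E$ is an exceptional divisor on every log resolution $W$.

Let $\pi:V'\to Y$ be a log resolution dominating $V$ such that $\cI\cO_{V'}=\cO_{V'}(-Z)$ is invertible. Choose an ample Cartier divisor $H$ on $Y$ such that $H-N_{\cG}$ is nef and $\pi^*H-cZ$ is big and semiample. We will apply Theorem~\ref{thm:base} on $V'$ with
\[
D:=\pi^*H-\psi_{V'},\qquad \Sigma:=\Supp Z,\qquad \theta(E):=\psi(E)-\ord_E\psi_{V'}.
\]

Since $D=(\pi^*H-cZ)+(cZ-\psi_{V'})$, the divisor $D$ is big and its stable base locus lies in $\Sigma$. We have $\psi_{V'}\leq cZ$ and $\psi_{V'}\leq\phi_{V'}$. Together with Lemma~\ref{lem:residue}(2), these inequalities give $\theta\geq0$.

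It remains to check $(*)$. Let $\rho:W\to V'$ be any model such that $\mu=\pi\circ\rho$ is a log resolution of $Y$. Then $\rho^*D-\theta_W=\mu^*H-\psi_W$. A prime divisor $\Gamma\subset\rho^{-1}(\Sigma)$ is centred in $S$. So it is smooth, and by \eqref{eq:inv} it is a component of $D_W$.

\smallskip
\noindent\textbf{Case 1.} $\psi(\Gamma)=c\ord_\Gamma\cI$. Write
\[
\mu^*H-\psi_W=\rho^*(\pi^*H-cZ)+(c\rho^*Z-\psi_W).
\]
The first term is nef. The second is effective and does not contain $\Gamma$.

\smallskip
\noindent\textbf{Case 2.} $\psi(\Gamma)=\phi(\Gamma)$. Write
\[
\mu^*H-\psi_W=\mu^*(H-N_{\cG})+(\mu^*N_{\cG}-\phi_W)+(\phi_W-\psi_W).
\]
The first term is nef. The second restricts to an effective class on $\Gamma$, by Lemma~\ref{lem:residue}(1). The third is effective and does not contain $\Gamma$.

\smallskip
Thus $(*)$ holds. By Theorem~\ref{thm:base}, there is $m\geq2/\eta$ such that
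\[
\frac1m\ord_E|mD|\leq\theta(E)+\frac\eta2A_{V'}(E)\qquad\text{for all } E.
\]
Let $G\in|mD|$ be general. The divisor $\frac1mG+\psi_{V'}$ is effective and $\bQ$-linearly equivalent to $\pi^*H$. It therefore equals $\pi^*\Xi$ for an effective $\Xi\sim_{\bQ}H$.

Property (1) holds for the components of $D_V$ by the choice of $c$. It holds for the other exceptional divisors of $V$ because they have $\phi=0$.

For (2), let $W\to V'$ be a model resolving the base ideal of $|mD|$. By Bertini's theorem, the moving part $G'$ of the pull-back of $G$ is smooth. Hence
\[
\ord_EG'\leq A_W(E)\leq A_{V'}(E)\leq A_V(E)
\]
for all $E$, and so
\[
\ord_E\Xi=\ord_E\psi_{V'}+\frac1m\ord_E|mD|+\frac1m\ord_EG'\leq\psi(E)+\eta A_V(E).
\]
Since $\psi\leq\phi$, this proves (2).
\end{proof}

\section{Vanishing theorems for \texorpdfstring{$K_{\cF}$}{KF}}

\begin{theorem}\label{thm:klt}
Let $(Y,\cG)$ be as in Proposition~\ref{prop:approx}. Let $f:X\to Y$ be a proper birational morphism from a normal variety such that $\cF=\cG_X$ has canonical singularities. Then there is a klt pair $(X,\Delta)$ with $\Delta\geq0$ and $K_{\cF}\sim_{\bQ,Y}K_X+\Delta$. Consequently,
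\[
R^if_*\cO_X(K_{\cF}+L)=0
\]
for every $f$-nef Cartier divisor $L$ and every $i>0$.
\end{theorem}

\begin{theorem}\label{thm:birinv}
Let $\cG_1$ and $\cG_2$ be corank one foliations with canonical singularities on smooth projective varieties $Y_1$ and $Y_2$. If they correspond under a birational map $Y_1\dashrightarrow Y_2$, then $h^i(Y_1,K_{\cG_1})=h^i(Y_2,K_{\cG_2})$ for all $i$.
\end{theorem}

The vanishing in Theorem~\ref{Thm:main1} follows from Theorem~\ref{thm:klt} and Proposition~\ref{prop:nondic}. The equality $f_*\cO_X(K_{\cF})=\cO_Y(K_{\cG})$ holds because $K_{\cF}-f^*K_{\cG}$ is effective and exceptional.

In arbitrary corank, \eqref{eq:GR} can fail for a simple reason if $Y$ is unrestricted.

\begin{example}\label{ex:product}
Let $f_0:X_0\to Y_0$ resolve a normal projective surface with a non-rational singularity, and let $C$ be a smooth projective curve. Put $f=f_0\times{\rm id}_C$. Let $\cF$ and $\cG$ be the rank one foliations tangent to the factor $C$.

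Both are locally generated by $\partial/\partial t$, where $t$ is a local coordinate on $C$. This derivation sends $t$ to $1$, so it cannot vanish along an exceptional divisor. Hence both foliations are canonical. However,
\[
R^1f_*\cO(K_{\cF})=R^1(f_0)_*\cO_{X_0}\boxtimes\cO_C(K_C)\neq0.
\]
\end{example}

\subsection{Construction of the boundary}

Let $(Y,\cG)$ be as in Proposition~\ref{prop:approx}. Let $f:X\to Y$ be proper and birational, with $X$ normal and $K_{\cF}$ $\bQ$-Cartier. In this subsection, $\cF=\cG_X$ need not be canonical. Put
\[
\Lambda:=f^*N_{\cG}-N_{\cF}=\sum\ell(E)E,
\]
where $E$ runs over the $f$-exceptional prime divisors. Then $K_X-\Lambda=K_{\cF}-f^*N_{\cG}$ is $\bQ$-Cartier. For a birational morphism $g:W\to X$, we have
\[
K_W-g^*(K_X-\Lambda)=(K_{\cG_W}-g^*K_{\cF})+(g^*f^*N_{\cG}-N_{\cG_W}).
\]
So the log discrepancies of the sub-pair $(X,-\Lambda)$ are
\begin{equation}\label{eq:logdisc}
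A_{X,-\Lambda}(E)=a(E,\cF)+\iota(E)+\phi(E).
\end{equation}

Fix a rational $\epsilon\in(0,1)$ such that $\epsilon\phi(E)\leq1$ for all $f$-exceptional $E$. Choose a log resolution $V\to Y$ that factors through $X$. Given $\eta>0$, take $\Xi$ as in Proposition~\ref{prop:approx} and define
\begin{equation}\label{eq:Delta}
\Delta:=(1-\epsilon)f^*\Xi-\Lambda.
\end{equation}

\begin{lemma}\label{lem:boundary}
We have $\Delta\geq0$ and $K_X+\Delta\sim_{\bQ,Y}K_{\cF}$. Moreover, every prime divisor $E$ over $X$ satisfies
\[
A_{X,\Delta}(E)\geq A_{X,-\Lambda}(E)-(1-\epsilon)\bigl(\phi(E)+\eta A_V(E)\bigr).
\]
\end{lemma}

\begin{proof}
Let $E$ be $f$-exceptional. If $E$ is not invariant, then $\ell(E)=\phi(E)=0$. If $E$ is invariant, then $\ell(E)=\phi(E)-1$. By Proposition~\ref{prop:approx}(1), its coefficient in $\Delta$ is then at least $1-\epsilon\phi(E)\geq0$. Hence $\Delta\geq0$.

Next, $K_X+\Delta=K_{\cF}+f^*((1-\epsilon)\Xi-N_{\cG})$. Finally,
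\[
A_{X,\Delta}(E)=A_{X,-\Lambda}(E)-(1-\epsilon)\ord_E\Xi,
\]
so the inequality follows from Proposition~\ref{prop:approx}(2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:klt}}

Write $b(E)=A_{X,-\Lambda}(E)$. Since $\cF$ is canonical, \eqref{eq:logdisc} and Lemma~\ref{lem:centre}(1) give
\[
b(E)\geq\iota(E)+\phi(E)>0\qquad\text{for all } E.
\]
Let $E_1,\dots,E_r$ be the exceptional prime divisors of $V\to Y$, and put
\[
\delta=\min\{1,b(E_1),\dots,b(E_r)\}>0.
\]
The pull-back of $K_X-\Lambda$ to $V$ is $K_V+\sum(1-b(E_j))E_j$. As $(V,\sum E_j)$ is log canonical, every $E$ satisfies
\[
b(E)\geq A_V(E)-(1-\delta)\sum_j\ord_EE_j\geq\delta A_V(E).
\]
Define $\Delta$ by \eqref{eq:Delta} with $\eta=\epsilon\delta$. Then $\phi(E)+\eta A_V(E)\leq(1+\epsilon)b(E)$, and Lemma~\ref{lem:boundary} gives
\[
A_{X,\Delta}(E)\geq b(E)-(1-\epsilon)(1+\epsilon)b(E)=\epsilon^2b(E)>0.
\]
Thus $(X,\Delta)$ is klt. The divisor $K_{\cF}+L-(K_X+\Delta)\sim_{\bQ,Y}L$ is $f$-nef, so Theorem~\ref{thm:KV}(1) gives the vanishing. \qed

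\subsection{Proof of Theorem~\ref{thm:birinv}}

Choose a common resolution $\pi_j:V\to Y_j$, $j=1,2$, such that $\pi_1$ is a log resolution. Let $\cF$ be the induced foliation on $V$, which may fail to be canonical. The integral divisors
\[
F_j:=K_{\cF}-\pi_j^*K_{\cG_j}
\]
are effective and $\pi_j$-exceptional.

By Proposition~\ref{prop:nondic}, $\cG_1$ is non-dicritical. We apply the construction \eqref{eq:Delta} to $(Y_1,\cG_1)$, with $X=V$ and $\eta=\epsilon$. Here $\Lambda\geq0$ because $Y_1$ is smooth. By \eqref{eq:logdisc},
\[
b_j(E):=A_V(E)+\ord_E(\Lambda+F_j)=a(E,\cG_j)+\iota(E)+\phi(E).
\]
The first expression is at least $A_V(E)$, and the second is at least $\phi(E)$. So Lemma~\ref{lem:boundary} gives
\[
A_{V,\Delta}(E)+\ord_EF_j\geq\epsilon^2b_j(E)>0\qquad\text{for all } E.
\]
This means that $\cO_V(-F_j)\subset\cJ(V,\Delta)$. Put $\mathcal K=\cO_V(K_{\cF})\otimes\cJ(V,\Delta)$. Then
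\begin{equation}\label{eq:sandwich}
\pi_j^*\cO_{Y_j}(K_{\cG_j})\subset\mathcal K\subset\cO_V(K_{\cF}),\qquad j=1,2.
\end{equation}

For $j=1$, \eqref{eq:sandwich} shows that $\pi_{1*}\mathcal K=\cO_{Y_1}(K_{\cG_1})$. The higher direct images of $\mathcal K$ under $\pi_1$ vanish by Theorem~\ref{thm:KV}(2). Hence $H^i(V,\mathcal K)\cong H^i(Y_1,K_{\cG_1})$.

Since $Y_2$ is smooth, local generators of $\cG_2$ pull back to regular forms. Thus $F_2\leq K_{V/Y_2}$. By \eqref{eq:sandwich}, the inclusion
\[
\cO_V(\pi_2^*K_{\cG_2})\subset\cO_V(\pi_2^*K_{\cG_2}+K_{V/Y_2})
\]
factors through $\mathcal K$. This inclusion induces isomorphisms on cohomology, because the natural maps
\[
\cO_{Y_2}\to R\pi_{2*}\cO_V\to R\pi_{2*}\cO_V(K_{V/Y_2})
\]
are isomorphisms. Therefore $H^i(Y_2,K_{\cG_2})$ injects into $H^i(V,\mathcal K)$, and
\[
h^i(Y_2,K_{\cG_2})\leq h^i(Y_1,K_{\cG_1}).
\]
Exchanging the two foliations gives equality. \qed

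\begin{thebibliography}{GKKP11}

\bibitem[Bou04]{Bou04}
S.~Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 45--76.

\bibitem[BdFF12]{BdFF12}
S.~Boucksom, T.~de Fernex and C.~Favre, \emph{The volume of an isolated singularity}, Duke Math. J. \textbf{161} (2012), 1455--1520.

\bibitem[BDPP13]{BDPP13}
S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[BFJ09]{BFJ09}
S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. \textbf{18} (2009), 279--308.

\bibitem[Bru15]{Bru15}
M.~Brunella, \emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.

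\bibitem[Can04]{Can04}
F.~Cano, \emph{Reduction of the singularities of codimension one singular foliations in dimension three}, Ann. of Math. \textbf{160} (2004), 907--1011.

\bibitem[CC92]{CC92}
F.~Cano and D.~Cerveau, \emph{Desingularization of non-dicritical holomorphic foliations and existence of separatrices}, Acta Math. \textbf{169} (1992), 1--103.

\bibitem[CS21]{CS21}
P.~Cascini and C.~Spicer, \emph{MMP for co-rank one foliations on threefolds}, Invent. Math. \textbf{225} (2021), 603--690.

\bibitem[CS26]{CS26}
P.~Cascini and C.~Spicer, \emph{Recent progress on the Minimal Model Program for foliations}, arXiv:2604.09027.

\bibitem[GKKP11]{GKKP11}
D.~Greb, S.~Kebekus, S.~Kov\'acs and T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES \textbf{114} (2011), 87--169.

\bibitem[HL21]{HL21}
C.~D.~Hacon and A.~Langer, \emph{On birational boundedness of foliated surfaces}, J. Reine Angew. Math. \textbf{770} (2021), 205--229. Numbering as in arXiv:1910.07709.

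\bibitem[KMM87]{KMM87}
Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

\bibitem[Keb13]{Keb13}
S.~Kebekus, \emph{Pull-back morphisms for reflexive differential forms}, Adv. Math. \textbf{245} (2013), 78--112.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LM09]{LM09}
R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 783--835.

\bibitem[Leh11]{Leh11}
B.~Lehmann, \emph{The movable cone via intersections}, preprint, 2011.

\bibitem[Miy87]{Miy87}
Y.~Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, Proc. Sympos. Pure Math. \textbf{46} (1987), 245--268.

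\bibitem[Mus01]{Mus01}
M.~Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001), 397--424.

\bibitem[ST26]{ST26}
C.~Spicer and L.~Tasin, \emph{Rank one foliations on toroidal varieties}, arXiv:2604.08100.

\end{thebibliography}

\end{document}
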